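# On the Hasse principle for isotropy of quadratic forms over geometric function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a function field of transcendence degree $r\ge2$ over an algebraically closed field $k$ of characteristic $\ne2$. If $k\ne\overline{\mathbb F}_p$, then in every dimension $m\neq 3$ with $2^{r-1}<m\le2^r$ we construct an anisotropic quadratic form over $K$ that is isotropic at every nontrivial valuation of $K/k$. Over $\overline{\mathbb F}_p$ we do the same for $m\le 2^{r-1}+2$. Thus the Hasse principle fails over every such $K$, which answers a question of Auel and Suresh. We also prove that the principle holds for $m\le4$ when $r\geq 3$, which answers a question of Cassady.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $\neq2$, and $K/k$ is finitely generated of transcendence degree $r\ge 2$. We write $k\ne\overline{\mathbb F}_p$ to mean that $k$ is not algebraic over a finite field. Quadratic forms are nondegenerate.

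Valuations of $K$ are trivial on $k$ and may have any rank. We write $K_v^h$ for the henselization. A set $V$ of valuations has *finite support* if each $f\in K^\times$ is a unit at all but finitely many $v\in V$.

A *strong counterexample* is an anisotropic form over $K$ that is isotropic over $K_v^h$ for **every** nontrivial valuation $v$. A discrete valuation is automatically trivial on $k$, and its completion contains $K_v^h$. So a strong counterexample violates the Hasse principle for isotropy with respect to every set of discrete valuations.

### Previous results

Suppose first that $k\neq\overline{\mathbb F}_p$.

* Auel and Suresh [AS, Theorem 1] proved that the Hasse principle with respect to all discrete valuations fails in dimension $2^r$.
* Cassady [C1, Theorem 3.4] proved that it fails in each dimension $m\ne3$ with $2^{r-1}<m\le2^r$, with respect to any set of *divisorial* valuations with *finite support*. For $m=2^{r-1}+1$ his proof covers all discrete valuations.

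Over $\overline{\mathbb F}_p$, Auel and Suresh can treat $r=2$. They state the failure of the principle for $r\ge3$ as an open problem [AS, Introduction].

For $k(x_1,\dots,x_r)$ and the small set of valuations trivial on $k(x_1,\dots,x_{r-1})$, there are counterexamples over any $k$ in [C1, C2]. Cassady [C1, Example 3.5] leaves open the case of four-dimensional forms over $k(x,y,z)$ with respect to the divisors of $\mathbb P^3$.

### New results

**Theorem A.** *Let $2^{r-1}<m\le2^r$ and $m\ne3$. Assume that*

1. *$k\ne\overline{\mathbb F}_p$, or*
2. *$k$ is arbitrary and $m\le2^{r-1}+2$.*

*Then there is a strong counterexample of dimension $m$ over $K$.*

Part (1) removes both restrictions on the valuations from Cassady's theorem. Part (2) shows that the Hasse principle with respect to all discrete valuations fails over every function field of transcendence degree $\ge2$ over $\overline{\mathbb F}_p$.

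If we keep finite support, the restriction on $k$ can be removed in all dimensions.

**Theorem B.** *Let $k$ be arbitrary, $2^{r-1}<m\le2^r$ and $m\ne3$. Let $V$ be any set of nontrivial valuations of $K$ with finite support. Then some anisotropic $m$-dimensional form over $K$ is isotropic over $K_v^h$ for all $v\in V$.*

The lower bound on $m$ cannot be dropped.

**Theorem C.** *Let $k$ be arbitrary and $r\ge3$. Let $U$ be a normal variety with function field $K$. If a form of dimension $\le4$ over $K$ is isotropic over the completions at all but finitely many prime divisors of $U$, then it is isotropic.*

For $r\ge4$, Theorem C also follows from work of Krashen, Lieblich and Shin on Brauer classes [KLS, §3]. The new case is $r=3$, which contains Cassady's question. Since forms of dimension $>2^r$ are isotropic, the three theorems give the following.

**Corollary D.** *Let $r=3$, and let $V$ be a set of discrete valuations containing those of the prime divisors of some normal model of $K$. If $k=\overline{\mathbb F}_p$, assume that $V$ has finite support. Then the Hasse principle for isotropy with respect to $V$ fails in dimension $m$ if and only if $5\le m\le8$.*

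Two ranges are not settled here. One is $5\le m\le2^{r-1}$. The other is $2^{r-1}+3\le m\le2^r$ over $\overline{\mathbb F}_p$ with respect to all valuations. Proposition 5.3 does show that every dimension $m\geq4$ occurs over some function field over $\overline{\mathbb F}_p$.

### Methods

Section 3 uses diagonal forms with entries in general position. The idea of detecting anisotropy through a valuation of the constant field comes from [AS], which builds on work of Gabber and Bogomolov.

The field $\overline{\mathbb F}_p$ has no such valuation. Moreover, the method of [AS] needs nonzero unramified cohomology in top degree; see [SS] for recent vanishing results in degree 3 over finite fields. We use instead a parity obstruction (Section 4): two places of a subfield force opposite parities on the same integer. It is modelled on the classical reciprocity obstructions over number fields and on descent by 2-isogeny.

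## 2. Preliminaries

We use the following standard facts (see [La, EP]).

* **Tsen–Lang.** Over a field of transcendence degree $\le j$ over $k$, every form of dimension $>2^j$ is isotropic. This applies with $j=r-1$ to the residue field of any nontrivial valuation of $K$.
* **Hensel.** Over a henselian field of residue characteristic $\ne2$, a unit with square residue is a square. A diagonal form with unit entries is isotropic if and only if its reduction is. The "only if" direction holds over any valued field.
* **Springer's theorems.** Anisotropic forms stay anisotropic over extensions of odd degree. Over a complete discretely valued field of residue characteristic $\neq 2$, a form is anisotropic if and only if both residue forms are.

**Lemma 2.1** (Bogomolov; [AS, Corollary 1.2]). *The field $K$ has odd degree over some rational subfield $K_0=k(x_1,\dots,x_r)$.*

An anisotropic form over $K_0$ therefore stays anisotropic over $K$. A nontrivial valuation $v$ of $K$ is nontrivial on $K_0$, and $K_v^h$ contains the corresponding henselization of $K_0$. So a strong counterexample over $K_0$ remains one over $K$.

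For $I\subset\{1,\dots,n\}$ put $x^I=\prod_{j\in I}x_j$.

**Lemma 2.2.** *Let $\kappa$ be a field and $f_1,\dots,f_m\in\kappa[x_1,\dots,x_n]$. Suppose that the lowest-degree homogeneous part of $f_i$ is a nonzero scalar multiple of $x^{I_i}$, where the $I_i$ are distinct. Then $\langle f_1,\dots,f_m\rangle$ is anisotropic over $\kappa(x_1,\dots,x_n)$.*

*Proof.* Let $h_i$ be polynomials, not all zero, and use the graded lexicographic order. If $h_i\neq0$, the least monomial of $f_ih_i^2$ is $x^{I_i}$ times a square. These monomials are distinct, so the least of them survives in $\sum f_ih_i^2$. ∎

The function $c\mapsto2^{r-c}+c$ is nonincreasing on $\{1,\dots,r\}$. Hence
$$m-c>2^{r-c}\qquad\text{whenever } m\ge2^{r-1}+2\text{ and }1\le c\le r.\tag{1}$$

## 3. Diagonal forms in general position

In this section $K=k(x_1,\dots,x_r)$ and $2^{r-1}+2\le m\le2^r$. Fix distinct subsets $I_1,\dots,I_m$ of $\{1,\dots,r\}$.

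If $k\neq\overline{\mathbb F}_p$, choose a valuation $w$ of $k$ and $\lambda\in k^\times$ with $w(\lambda)>0$. In characteristic $0$, take $\lambda=3$ and extend the $3$-adic valuation. In characteristic $p$, take $\lambda$ transcendental over $\mathbb F_p$ and extend the $\lambda$-adic valuation.

**Proposition 3.1.** *If $k\ne\overline{\mathbb F}_p$, then*
$$q=\langle b_1,\dots,b_m\rangle,\qquad b_i=\prod_{j\in I_i}\frac{x_j-\lambda^i}{1-\lambda^ix_j},$$
*is a strong counterexample.*

*Proof.* Let $\kappa$ be the residue field of $w$. For the Gauss extension of $w$ to $K$, each $b_i$ is a unit with residue $x^{I_i}\in\kappa(x_1,\dots,x_r)$. The reduction of $q$ is anisotropic by Lemma 2.2, so $q$ is anisotropic.

Now let $v$ be a nontrivial valuation of $K/k$, and let $\bar x_j\in\kappa(v)\cup\{\infty\}$ be the residue of $x_j$. The $2m$ elements $\lambda^{\pm i}$, for $1\le i\le m$, are distinct. Let $J$ be the set of $j$ for which $\bar x_j$ is one of them, and put $c=|J|$.

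The factor $(x_j-\lambda^i)/(1-\lambda^ix_j)$ is a $v$-unit unless $\bar x_j=\lambda^{\pm i}$. So each $j\in J$ affects at most one $b_i$, and at least $m-c$ of the $b_i$ are products of unit factors. Their residues lie in the field generated over $k$ by the finite $\bar x_j$ with $j\notin J$. This field has transcendence degree at most $\min(r-c,\,r-1)$.

If $c\geq1$, we have $m-c>2^{r-c}$ by (1). If $c=0$, we have $m>2^{r-1}$. In both cases $q$ is isotropic over $K_v^h$ by Tsen–Lang and Hensel. ∎

**Proposition 3.2.** *Let $k$ be arbitrary and let $P\in\mathbb A^r\subset\mathbb P^r$ be the origin. There is an anisotropic $m$-dimensional form over $K$ that is isotropic over $K_v^h$ for every nontrivial $v$ whose centre on $\mathbb P^r$ is not $P$.*

*Proof.* Write $x_j=X_j/X_0$. Consider the homogeneous polynomials
$$A_i=X_0^{2r-|I_i|}X^{I_i}+B_i(X_1,\dots,X_r),$$
where $B_i$ is homogeneous of degree $2r$. For any choice of the $B_i$, the form $q=\langle A_1/X_0^{2r},\dots,A_m/X_0^{2r}\rangle$ is anisotropic by Lemma 2.2.

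For $J\subset\{1,\dots,m\}$, let $Z_J\subset\mathbb P^r\setminus\{P\}$ be the common zero locus of the $A_i$ with $i\in J$. Choose the $B_i$ successively so that $A_i$ vanishes at no generic point $\eta$ of any $Z_J$ with $J\subset\{1,\dots,i-1\}$.

This is possible. Since $\eta\ne P$, some $X_j^{2r}$ with $j\geq1$ is nonzero at $\eta$. So the condition $A_i(\eta)=0$ confines $B_i$ to a proper affine subspace. There are finitely many $\eta$, and $k$ is infinite.

By induction, $\dim Z_J\le r-|J|$ whenever $Z_J$ is nonempty. Let $v$ be nontrivial with centre $z\ne P$, of codimension $c\ge1$. Then at most $c$ of the $A_i$ vanish at $z$. Choose $j$ with $X_j(z)\ne0$. We have $q\simeq\langle A_1/X_j^{2r},\dots,A_m/X_j^{2r}\rangle$. At least $m-c$ of these entries are units with residues in $k(z)$, which has transcendence degree $r-c$. Conclude by (1), Tsen–Lang and Hensel. ∎

## 4. A parity obstruction

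**Proposition 4.1.** *Let $E$ be a field of characteristic $\neq2$ and $\varphi$ a form over $E$. Let $a,\nu\in E^\times$ with $\nu^2\ne1$, and put*
$$d=(t^2-a)(t^2-a\nu^2)\in E[t].$$
*Suppose that for each $\varepsilon=\pm1$ the field $E$ lies in a complete discretely valued field $E_\varepsilon$, of residue characteristic $\ne2$, in which:*

* *$\nu$ is a unit with residue $\varepsilon$;*
* *$a$ is not a square;*
* *$\varphi$ is anisotropic.*

*Then $\varphi\perp\langle t,-td\rangle$ is anisotropic over $E(t)$.*

*Proof.* The polynomial $d$ is separable. Let $C$ be the smooth projective curve $s^2=d(t)$, and let $\rho\colon C\to\mathbb P^1_E$ be the double cover given by $t$. The curve has the rational point $O=(t,s)=(0,a\nu)$. It also has two rational points $\infty_\pm$ above $t=\infty$, at which $s/t^2=\pm1$.

Let $\mathcal N\subset\operatorname{Div}C$ be the subgroup generated by $2\operatorname{Div}C$, the principal divisors, and the closed points $P$ such that $\varphi$ is isotropic over $E(P)$. The proposition follows from two claims.

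**Claim 1.** *If $\varphi\perp\langle t,-td\rangle$ is isotropic, then $O-\infty_+\in\mathcal N$ or $O-\infty_-\in\mathcal N$.*

The form $\varphi$ is anisotropic over $E(t)$. So an isotropic vector gives $h\in E(C)^\times$ such that
$$f=-t\,N_{E(C)/E(t)}(h)$$
is a value of $\varphi$ over $E(t)$. Put $D=\operatorname{div}h+O-\infty_+$. Then $\rho_*D=\operatorname{div}f$.

Let $p$ be a closed point of $\mathbb P^1_E$, and let $D_p$ be the part of $D$ above $p$. If $\varphi$ is isotropic over $E(p)$, then $D_p\in\mathcal N$. Otherwise every nonzero value of $\varphi$ over $E(t)$ has even order at $p$, so $\operatorname{ord}_pf$ is even. There are then three cases.

* If $p$ splits, then $D_p=iP+jP'$ with $i+j$ even, so $D_p\equiv i\rho^*p$ modulo $2\operatorname{Div}C$.
* If $p$ is inert, then $D_p$ is a multiple of $\rho^*p$.
* If $p$ ramifies, then $D_p=(\operatorname{ord}_pf)P\in2\operatorname{Div}C$.

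Thus $D\equiv\rho^*Z\pmod{\mathcal N}$ for some divisor $Z$ on $\mathbb P^1_E$. With $e=\deg Z$, this gives
$$O-\infty_+\equiv e(\infty_++\infty_-)\pmod{\mathcal N}.$$
If $e$ is even, then $O-\infty_+\in\mathcal N$. If $e$ is odd, then $O-\infty_-\in\mathcal N$. This proves Claim 1.

**Claim 2.** *For each sign $\varepsilon$, we have $O-\infty_\varepsilon\notin\mathcal N$.*

Put $\Omega=E_\varepsilon$, and write $w$ for its valuation, extended to finite extensions. Put $\mu=\varepsilon\nu$, so that $w(\mu-1)>0$. Define
$$\gamma=2(t^2+a\mu+\varepsilon s)\in\Omega(C)^\times.$$
Let $\alpha=\sqrt a$ and $\Lambda_\pm=(t\pm\alpha)(t\pm\mu\alpha)$. Then $\Lambda_+\Lambda_-=s^2$ and $\gamma=\Lambda_++\Lambda_-+2\varepsilon s$. Hence
$$\gamma\,\Lambda_\pm=(\Lambda_\pm+\varepsilon s)^2\quad\text{in }\Omega(\alpha)(C).\tag{2}$$

Let $P$ be a closed point of $C_\Omega$ with residue field $M$. Let $P'$ be a point above it on the étale cover $C_{\Omega(\alpha)}$. The residue field of $P'$ is $M(\alpha)$.

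Suppose that $\theta=t(P')$ is finite. Since $(\theta+\alpha)-(\theta-\alpha)=2\alpha$, for one choice of sign we have $w(\theta\pm\alpha)\le w(\alpha)$. For that sign,
$$\Lambda_\pm(\theta)=(\theta\pm\alpha)^2\left(1\pm\frac{(\mu-1)\alpha}{\theta\pm\alpha}\right)$$
is a nonzero square in $M(\alpha)$, by Hensel. If instead $t(P')=\infty$, then $\Lambda_+/t^2$ has value $1$ at $P'$.

In either case, (2) shows that $\gamma$ is a square in $\Omega(\alpha)(C)$ times a function whose value at $P'$ is a nonzero square. In particular $\operatorname{ord}_P\gamma$ is even. Let $\gamma[P]\in M^\times/M^{\times2}$ be the value at $P$ of $\gamma\pi^{-\operatorname{ord}_P\gamma}$, where $\pi$ is any uniformizer at $P$. This class does not depend on $\pi$, and it becomes trivial in $M(\sqrt a)$. Therefore
$$\gamma[P]\in\{1,a\}\subset M^\times/M^{\times2}.\tag{3}$$

Define a homomorphism
$$\delta\colon\operatorname{Div}C_\Omega\to\Omega^\times/\Omega^{\times2},\qquad\delta(P)=N_{\Omega(P)/\Omega}\,\gamma[P].$$
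We check that $\delta$ kills the image of $\mathcal N$.

* It clearly kills $2\operatorname{Div}C_\Omega$.
* Let $h\in\Omega(C)^\times$. Since $\operatorname{ord}_P\gamma$ is even, the tame symbol of $(\gamma,h)$ at $P$ equals $\gamma[P]^{\operatorname{ord}_Ph}$ modulo squares. By Weil reciprocity, the product of the norms of all the tame symbols is $1$. So $\delta(\operatorname{div}h)=1$.
* Let $P$ lie above a point of $C$ over whose residue field $\varphi$ is isotropic. Then $\varphi$ is isotropic over $\Omega(P)$ but not over $\Omega$. By Springer's theorem $[\Omega(P):\Omega]$ is even. So (3) gives $\delta(P)=1$.

Finally, $\gamma(O)=4a\mu$, and $\mu$ is a square in $\Omega$. Also $\gamma/t^2$ has value $4$ at $\infty_\varepsilon$. So $\delta(O-\infty_\varepsilon)$ is the class of $a$, which is nontrivial. This proves Claim 2 and the proposition. ∎

## 5. Counterexamples over an arbitrary algebraically closed field

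Let $\nu,y_1,\dots,y_{r-2},t$ be independent variables. Put
$$F=k(\nu),\qquad E=F(y_1,\dots,y_{r-2}),\qquad K=E(t).$$
Define
$$a=1-\nu^2,\qquad d=(t^2-a)(t^2-a\nu^2),\qquad u(\mu)=4\mu+\frac{1-\mu}{1+\mu},$$
$$u_\pm=u(\pm\nu)\in F^\times,\qquad g_j=(y_j^2-u_+)(y_j^2-u_-).$$
For $\mu=\pm\nu$ we have
$$a\,u(\mu)=4a\mu+(1-\mu)^2.\tag{4}$$

**Lemma 5.1.** *The form $q_0=\langle1,-a,t,-td\rangle$ is isotropic over any extension of $F(t)$ in which one of $a,u_+,u_-$ is a square.*

*Proof.* This is clear for $a$. Let $\mu=\pm\nu$, and put $A=t^2+at-a\mu$ and $T=t+(1-\mu)/2$. We have $d=(t^2-a\mu)^2-a(1-\mu)^2t^2$ and $a+(1-\mu)^2=2(1-\mu)$. Together with (4), these give
$$A^2-d=2at\bigl(t^2+(1-\mu)t-a\mu\bigr)=2at\bigl(T^2-\tfrac14a\,u(\mu)\bigr).$$
So $\bigl(at\sqrt{u(\mu)/2},\ \sqrt2\,tT,\ A,\ 1\bigr)$ is a zero of $q_0$. Note that $\sqrt2\in k$. ∎

Consider the diagonal form of dimension $2^{r-1}$ over $E$ given by
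$$\Phi=\langle1,-a\rangle\otimes\langle1,g_1\rangle\otimes\dots\otimes\langle1,g_{r-2}\rangle.$$

**Theorem 5.2.** *Let $4\le m\le2^{r-1}+2$. Let $\varphi$ consist of $m-2$ of the diagonal entries of $\Phi$, including $1$ and $-a$. Put $q=\varphi\perp\langle t,-td\rangle$.*

1. *The form $q$ is anisotropic over $K$.*
2. *For each valuation $v$ of $K/k$, either $q$ is isotropic over $K_v^h$, or $q$ has a diagonalization over $K$ whose entries are $v$-units.*
3. *If $m>2^{r-1}$, then $q$ is a strong counterexample.*

*Proof.* (1) We apply Proposition 4.1 with $E_\varepsilon=k(y_1,\dots,y_{r-2})((\nu-\varepsilon))$. In this field $\nu$ has residue $\varepsilon$, and $a$ is a uniformizer, hence a nonsquare.

The element $u_\varepsilon$ has residue $4$. By (4), so does $au_{-\varepsilon}$. Hence
$$-ag_j=(y_j^2-u_\varepsilon)(au_{-\varepsilon}-ay_j^2)$$
is a unit with residue $4(y_j^2-4)$. So $g_j$ equals $-a(y_j^2-4)$ modulo squares, and over $E_\varepsilon$ we have
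$$\Phi\simeq\langle1,-a\rangle\otimes\bigotimes_j\langle1,y_j^2-4\rangle.$$
Both residue forms are similar to $\bigotimes_j\langle1,y_j^2-4\rangle$. This form is anisotropic by Lemma 2.2, applied in the variables $y_j-2$. Thus $\Phi$, and hence $\varphi$, is anisotropic over $E_\varepsilon$. Proposition 4.1 gives (1).

(2) Note that $q_0$ is a subform of $q$.

Suppose first that $v$ is nontrivial on $F$. Its restriction is the valuation at some point $c\in\mathbb P^1(k)$. Every element of $F^\times$ of even order at $c$ is a square in $K_v^h$. If $c\neq\pm1$, then $a$ has order $0$ or $-2$. If $c=\pm1$, then $u_\pm$ has order $0$. So $q_0$ is isotropic over $K_v^h$ by Lemma 5.1.

Suppose now that $v$ is trivial on $F$. In each of the following cases $q$ is isotropic over $K_v^h$.

* If $v(t)>0$, then $d$ has residue $(a\nu)^2$. If $v(t)<0$, then $d/t^4$ has residue $1$. Either way $d$ is a square in $K_v^h$, so $\langle t,-td\rangle$ is isotropic.
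* If $v(t)=0$ and $v(d)>0$, then $a$ has the same residue as $t^2$ or $(t/\nu)^2$. So $a$ is a square in $K_v^h$.
* If $v(g_j)>0$ for some $j$, then one of the units $u_\pm$ has the same residue as $y_j^2$. It is a square in $K_v^h$, and Lemma 5.1 applies.

In the remaining case $t$ and $d$ are units. For each $j$, either $v(y_j)\ge0$ and $g_j$ is a unit, or $v(y_j)<0$ and $g_j/y_j^4$ is a unit. So every entry of $q$ is a unit times a square.

(3) This follows from (1), (2), Tsen–Lang and Hensel. ∎

For example, with $g=(y^2-u_+)(y^2-u_-)$, the forms
$$\langle1,-a,g,t,-td\rangle\quad\text{and}\quad\langle1,-a,g,-ag,t,-td\rangle$$
are strong counterexamples over $\overline{\mathbb F}_p(\nu,y,t)$ for every odd $p$.

**Proof of Theorem A.** By Lemma 2.1 we may assume that $K$ is rational. The hypotheses force $m\ge4$. If $m\le2^{r-1}+2$, use Theorem 5.2(3). Otherwise $k\ne\overline{\mathbb F}_p$, and Proposition 3.1 applies. ∎

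**Proof of Theorem B.** By Theorem A(2) we may assume that $m\ge2^{r-1}+2$. Take $K_0=k(x_1,\dots,x_r)$ as in Lemma 2.1.

Only finitely many $v\in V$ satisfy $v(x_1)>0$, while the hyperplane $x_1=0$ in $\mathbb A^r$ has infinitely many closed points. So one of these points is not the centre of $v|_{K_0}$ for any $v\in V$. Translate it to the origin, and extend the form of Proposition 3.2 from $K_0$ to $K$. ∎

Theorem 5.2 also gives information in the dimensions that Theorem A omits over $\overline{\mathbb F}_p$.

**Proposition 5.3.** *Let $k$ be arbitrary, $m\ge4$ and $2^{n-1}<m\le2^n$. There is a strong counterexample of dimension $m$ over some function field of transcendence degree $n$ or $n+1$ over $k$.*

*Proof.* Take $q$ as in Theorem 5.2 with $r=n+1$. By part (2) and Tsen–Lang, $q$ is isotropic over $K_v^h$ whenever the residue field of $v$ has transcendence degree $<n$.

Suppose that $q$ is not a strong counterexample. Then there is a nontrivial $v$ at which $q$ has unit entries and anisotropic reduction $\bar q$. The residue field $\kappa$ has transcendence degree $n=r-1$. So $v$ is discrete and $\kappa/k$ is finitely generated [ZS, Ch. VI, §14]. Identify the completion of $K$ with $\kappa((\pi))$.

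Let $w$ be a nontrivial valuation of $\kappa/k$. The field $\kappa_w^h((\pi))$ is henselian for the composite of $v$ and $w$. The residue field of this composite has transcendence degree $<n$. So $q$ is isotropic over $\kappa_w^h((\pi))$, and $\bar q$ is isotropic over $\kappa_w^h$. Hence $\bar q$ is a strong counterexample over $\kappa$. ∎

## 6. Forms of dimension at most four

We need a Noether–Lefschetz statement that remains true over $\overline{\mathbb F}_p$. There the usual statement fails for parity reasons [Ji, §1]. The parity hypothesis below avoids this, and it can always be arranged by blowing up a point.

**Lemma 6.1.** *Let $X$ be a smooth projective variety of dimension $r\ge3$ over $k$ with $b_2(X)$ even, and let $\mathcal O(1)$ be very ample. For every sufficiently large even $e$, there is a smooth $Y\in|\mathcal O(e)|$ such that $\operatorname{NS}(X)_{\mathbb Q}\to\operatorname{NS}(Y)_{\mathbb Q}$ is onto.*

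*Proof.* For $r\ge4$ this is the Grothendieck–Lefschetz theorem [SGA2, Exp. XII]. Let $r=3$, and let $B\subset|\mathcal O(e)|$ be the open set of smooth members. For these members the restriction map is injective by weak Lefschetz.

*Case $k\ne\overline{\mathbb F}_p$.* Ji [Ji, Theorem 1.1] proves that for $e\ge6$, restriction of divisor classes to a very general member is onto up to torsion. Applied over an uncountable extension of $k$, this shows that the geometric generic member has the same Picard number as $X$.

In a smooth projective family over a variety over $k\ne\overline{\mathbb F}_p$, some closed fibre has the Picard number of the geometric generic fibre. This is due to André in characteristic $0$, and to Ambrosi and Christensen in characteristic $p$ [An, Am, Ch]. Apply it to the family over $B$.

*Case $k=\overline{\mathbb F}_p$.* We choose $Y$ by its Frobenius, following an idea of Terasoma [Te]. Descend $X$ and $\mathcal O(1)$ to a finite field. Let $\mathcal V$ be the lisse sheaf on $B$ with geometric fibres
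$$H^2(Y,\mathbb Q_2(1))/H^2(X,\mathbb Q_2(1)).$$
The Euler characteristic
$$2-2b_1(Y)+b_2(Y)=Y\cdot\bigl(c_2(X)-c_1(X)Y+Y^2\bigr)$$
is even because $e$ is even. So $\mathcal V$ has even rank $N=b_2(Y)-b_2(X)$.

By a theorem of Katz [Ka, §2.2], for large $e$ the geometric monodromy group of $\mathcal V$ is Zariski dense in the orthogonal group $\mathrm O(N)$.

Only finitely many roots of unity have degree $\le N$ over $\mathbb Q_2$. Let $M$ be a common multiple of their orders. Since $N$ is even, $\det(g^M-1)$ is nonzero on a general element $g$ of a maximal torus of $\mathrm O(N)$. It is therefore nonzero on a nonempty, open, conjugation-invariant subset of the arithmetic monodromy group. By Chebotarev's theorem, there is a closed point $b\in B$ whose Frobenius has no root of unity as an eigenvalue on $\mathcal V$. Let $Y$ be the corresponding surface.

Let $L$ be a line bundle on $Y$, defined over a finite extension $\mathbb F_Q$ of the residue field of $b$. Work with rational crystalline cohomology over $\mathbb F_Q$. The map $H^2_{\rm cris}(X)\to H^2_{\rm cris}(Y)$ is injective by weak Lefschetz. By Katz–Messing [KM], the $Q$-power Frobenius has the same characteristic polynomials on crystalline and $2$-adic cohomology. So $Q$ is not an eigenvalue of Frobenius on the cokernel. Since Frobenius multiplies $c_1(L)$ by $Q$, the class $c_1(L)$ comes from $H^2_{\rm cris}(X)$.

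Morrow [Mo, Corollary 1.5 and Remark 1.6] proves that a line bundle on a smooth ample divisor of a smooth projective threefold $X$ lies in $\operatorname{Pic}(X)_{\mathbb Q}$ if its crystalline class comes from $X$. This finishes the proof. ∎

**Lemma 6.2.** *For $Y\subset X$ as in Lemma 6.1, the map $\operatorname{Br}(X)[2]\to\operatorname{Br}(Y)$ is injective.*

*Proof.* By weak Lefschetz, $H^2(X,\mu_2)\to H^2(Y,\mu_2)$ is injective, and $H^2(X,\mathbb Z_2(1))\to H^2(Y,\mathbb Z_2(1))$ is injective with torsion-free cokernel. By the Kummer sequence, the quotient of $H^2(X,\mathbb Z_2(1))$ by $\operatorname{NS}(X)\otimes\mathbb Z_2$ is the Tate module of $\operatorname{Br}X$, which is torsion-free. Hence
$$H^2(Y,\mathbb Z_2(1))\big/\bigl(\operatorname{NS}(X)\otimes\mathbb Z_2\bigr)$$
is torsion-free. By Lemma 6.1 the class of any line bundle on $Y$ is torsion in this quotient, so it is zero there. Thus $\operatorname{Pic}X$ and $\operatorname{Pic}Y$ have the same image in $H^2(Y,\mu_2)$.

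Suppose that $\beta\in\operatorname{Br}(X)[2]$ vanishes on $Y$, and lift it to $\xi\in H^2(X,\mu_2)$. Then $\xi|_Y=c_1(L)|_Y$ for some $L\in\operatorname{Pic}X$. So $\xi=c_1(L)$ and $\beta=0$. ∎

**Proposition 6.3.** *Let $U$ be a smooth $k$-variety of dimension $r\ge3$. If $\beta\in\operatorname{Br}(U)[2]$ vanishes in $\operatorname{Br}k(D)$ for every prime divisor $D\subset U$, then $\beta=0$.*

For $r\ge4$, see also [KLS, §3].

*Proof.* Every nongeneric point $z\in U$ is a regular point of some prime divisor $D$, and $\operatorname{Br}\mathcal O_{D,z}$ injects into $\operatorname{Br}k(D)$. So $\beta$ vanishes at every nongeneric point.

Gabber's theorem on alterations of degree prime to $2$ [ILO, Exp. X, Theorem 2.1] gives a smooth projective variety $X$, a dense open $U'\subset X$, and a generically finite morphism $U'\to U$ of odd degree. The pullback $\beta'$ of $\beta$ vanishes at every nongeneric point of $U'$. Since the degree is odd and $\operatorname{Br}U\subset\operatorname{Br}k(U)$, it suffices to show that $\beta'=0$. After blowing up a point and shrinking $U'$ if necessary, we may assume that $b_2(X)$ is even.

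Suppose that $\beta'$ has a nonzero residue along a prime divisor $D\subset X$. The residue defines an irreducible étale double cover of a smooth dense open $D^0\subset D$. We take $D^0$ disjoint from the other components of $X\setminus U'$.

Let $Y$ be a general hyperplane section of $X$. By Bertini's theorems, $Y$ is smooth and irreducible, meets $U'$, and is transverse to $D^0$. Since $\dim D\ge2$, the preimage of $Y\cap D^0$ in the double cover is also irreducible [Jo, Théorème 6.3]. So $\beta'|_{k(Y)}$ has a nonzero residue along $Y\cap D^0$. This contradicts $\beta'|_{k(Y)}=0$.

Hence $\beta'\in\operatorname{Br}(X)[2]$ by purity. Take $Y$ as in Lemma 6.1, of degree so large that it is not contained in $X\setminus U'$. Then $\beta'$ vanishes in $\operatorname{Br}k(Y)$, hence in $\operatorname{Br}Y$. By Lemma 6.2, $\beta'=0$. ∎

**Proof of Theorem C.** Let $q$ be the form. Shrink $U$ so that it is smooth and affine, $q$ is diagonal with entries in $\mathcal O(U)^\times$, and the hypothesis holds at every prime divisor $D$. Then the reduction of $q$ is isotropic over every $k(D)$. In particular $\dim q\ge2$. We may scale $q$ so that its first entry is $1$.

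Let $q=\langle1,-e\rangle$. If $e$ were not a square in $K$, Bertini's theorem would give a prime divisor $D$ with irreducible preimage in the étale double cover defined by $\sqrt e$. Then $e$ would not be a square in $k(D)$, a contradiction.

Let $q=\langle1,-b,-c\rangle$. The quaternion class $(b,c)\in\operatorname{Br}(U)[2]$ vanishes over every $k(D)$. It is zero by Proposition 6.3, so $q$ is isotropic.

Finally let $q=\langle1,-b,-c,bce\rangle$, and put $L=K(\sqrt e)$. The normalization $U_L$ of $U$ in $L$ is étale over $U$. On $U_L$ the form $q$ becomes the norm form of $(b,c)$. So $(b,c)$ vanishes at every prime divisor of $U_L$. By Proposition 6.3 it vanishes over $L$, so $q_L$ is isotropic. A four-dimensional form that is isotropic over its discriminant extension is isotropic [Sc, Ch. 2, Lemma 14.2]. Hence $q$ is isotropic. ∎
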